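# Reading vanishing cycles from the node: a short proof of the Gugiatti–Rota mutation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gugiatti and Rota gave explicit mutations relating the thimbles of the perturbed Hori–Vafa mirrors of del Pezzo surfaces of degree at most three to the exceptional collections of Auroux, Katzarkov and Orlov. We give a short proof that needs no computer. Each vanishing cycle is read off from the position of the node of its singular fibre. The mutations then follow from one relation of order three, which also gives shorter mutation sequences.

## 1. Statement and background

### Setting

Fix $d\in\{1,2,3\}$, put $\ell=9-d$, and let $\epsilon>0$ be small. Let $w\colon Y\to\mathbb C$ be the family of projective cubics
$$y^2=x^3+A(\lambda)x+B(\lambda)$$
with the following coefficients.

| $d$ | $A$ | $B$ |
|---|---|---|
| 1 | $\epsilon-\frac13\lambda^4$ | $-64\lambda^5+\frac2{27}\lambda^6$ |
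| 2 | $\epsilon+16\lambda^3-\frac13\lambda^4$ | $-\frac{16}3\lambda^5+\frac2{27}\lambda^6$ |
| 3 | $\epsilon+8\lambda^3-\frac13\lambda^4$ | $16\lambda^4-\frac83\lambda^5+\frac2{27}\lambda^6$ |

These are the perturbed Hori–Vafa mirrors of [GR, §3.2]. The critical values of $w$ are the zeros of $\Delta=4A^3+27B^2$. Over a simple zero lies one nondegenerate critical point.

The reference fibre $\Sigma=w^{-1}(0)$ is a double cover of the $x$-sphere, branched at $0,\pm i\sqrt\epsilon,\infty$. Let $a,b\in H_1(\Sigma;\mathbb Z)$ be the classes of the circles over $[-i\sqrt\epsilon,0]$ and $[0,i\sqrt\epsilon]$. As in [GR], the form $\langle\ ,\ \rangle$ counts clockwise crossings positively, and we orient the circles so that $\langle a,b\rangle=-1$. The right-handed Dehn twist about $p$ acts by
$$\tau_p(q)=q-\langle p,q\rangle p.$$

Take vanishing paths from $0$, ordered clockwise. Their thimbles $e_0,e_1,\dots$ form a basis of $K_0(w)=H_2(Y,\Sigma;\mathbb Z)$. The Euler (or Seifert) form is given by
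$$\chi(e_i,e_i)=1,\qquad \chi(e_i,e_j)=\langle\partial e_i,\partial e_j\rangle,\qquad \chi(e_j,e_i)=0\qquad(i<j).$$
A basis is *exceptional* if its Gram matrix is upper unitriangular. The mutations $L_i$ and $R_i=L_i^{-1}$ act on exceptional bases. They replace the pair $(e,f)$ in positions $i,i+1$ by
$$(f-\chi(e,f)e,\ e)\qquad\text{and}\qquad(f,\ e-\chi(e,f)f),$$
respectively. Words in mutations act from right to left.

Let $\pi\colon X\to\mathbb P^2$ be a del Pezzo surface of degree $d$, with exceptional curves $E_1,\dots,E_\ell$. Auroux, Katzarkov and Orlov [AKO, §2.1] use the full exceptional collection
$$\sigma=(\mathcal O,\ \pi^*\mathcal T(-1),\ \pi^*\mathcal O(1),\ \mathcal O_{E_1},\dots,\mathcal O_{E_\ell}).$$
Above the diagonal, its Gram matrix has entry $3$ between any two of the bundles. It has entries $1,2,1$ between the bundles and each $\mathcal O_{E_i}$, and entry $0$ between distinct $\mathcal O_{E_i}$.

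### Results

**Theorem.** *The following hold for all sufficiently small $\epsilon>0$.*

**(1)** *The polynomial $\Delta$ has $\ell+3$ zeros. They are simple and have distinct arguments, and one of them, $\lambda_0$, is positive. Take straight vanishing paths, ordered clockwise from $\lambda_0$. Up to sign, the vanishing classes are*
$$\begin{aligned}
d=1:&\quad a+b,\ a,b,a,b,a,b,a,b,a,b;\\
d=2:&\quad a+b,\ a,b,a,\ a,a-b,b,\ b,a,b;\\
d=3:&\quad a+b,\ b,a,b,a,b,a,b,a.
\end{aligned}$$

**(2)** *Put*
$$\begin{aligned}
\beta_3&=L_1(L_2L_3)(L_1L_3L_1)(L_4L_5L_6L_7)(L_3L_4L_5)(L_2L_3)L_1,\\
\beta_2&=\beta_3(R_8\cdots R_1)R_8R_7L_4,\\
\beta_1&=\beta_2(R_9\cdots R_4)L_6.
\end{aligned}$$
*Up to signs, $\beta_d$ takes the thimble basis in (1) to an exceptional basis with boundary classes*
$$a+b,\quad 2a-b,\quad a-2b,\quad \underbrace{-b,\dots,-b}_{\ell}.\tag{$*$}$$
*This basis has the same Gram matrix as $\sigma$. Sending it to $\sigma$ is therefore an isometry $K_0(w)\cong K_0(X)$.*

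**(3)** *The conclusion of (2) also holds for the words*
$$\alpha_3=L_1(L_2L_3L_4)(L_5R_6L_7)(L_1R_2L_3),\qquad \alpha_2=\alpha_3R_5R_2R_1,\qquad \alpha_1=\alpha_2R_8R_7R_4.$$

Parts (1) and (2) are the main theorem of Gugiatti and Rota [GR, Theorem 1.4, comprising Proposition 3.9 and Theorem 4.9]. As there, the basis is specified using positive $\epsilon$. In §5 we deduce their categorical results [GR, Proposition 3.6 and Theorem 1.5].

### Previous work

The only earlier proof I know is that of [GR], which has three stages.

- The thirty classes in (1) are obtained by computer algebra, by plotting the trajectories of the roots of the cubic.
- The word $\beta_3$ is found using surface-like pseudolattices and then checked.
- The words $\beta_2,\beta_1$ are found by extending the fibrations over infinity and plotting critical values in two interpolating families. They are then checked.

To identify their fibration with that of [AKO], Gugiatti and Rota use the classification theorem of Harder and Thompson [HT]. That theorem also gives the existence of some mutation sequence, but not the lists in (1) or the words in (2).

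Following colliding branch points is a classical method, used in [AKO, GHS13]. Some local models are computed by hand in [GHS16, GHRS]. In particular, alternating lists like those for $d=1,3$ appear for monomial models in [GHRS, §3]. The calculus in §4 is a form of the branch-cut moves for 7-branes [DHIZ], and its interpretation by rank and degree appears in [HI].

### What is new

We replace the thirty numerical computations by one rule, proved by hand for the actual polynomials and all small $\epsilon>0$. If the node of the singular fibre has $x$-coordinate $r$, its vanishing class is as follows.

| position of the node | $\operatorname{Im}r<0$ | $\operatorname{Im}r>0$ | $r<0$ | $r>0$ |
|---|---|---|---|---|
| vanishing class | $a$ | $b$ | $a+b$ | $a-b$ |

Apart from the last letter applied, each mutation in the theorem either swaps equal classes or is an instance of a single three-cycle. This makes (2) quick to check. It also gives the new words in (3), of lengths $10,13,16$ instead of $16,27,34$.

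The proof of the theorem uses only the Picard–Lefschetz formula and Hurwitz's theorem on zeros of holomorphic functions. It needs no pseudolattice theory, fibre at infinity, interpolation, classification theorem or result of [GR].

## 2. The node rule

Let $\lambda$ be a simple zero of $\Delta$, and suppose that the segment $[0,\lambda]$ contains no other zero. The cubic at $\lambda$ is $(x-r)^2(x+2r)$, so
$$A(\lambda)=-3r^2,\qquad B(\lambda)=2r^3,\qquad r=-\frac{3B(\lambda)}{2A(\lambda)}.\tag{2.1}$$
Here $r\ne0$, because a common zero of $A$ and $B$ is a multiple zero of $\Delta$.

**Lemma.** *Up to sign, the vanishing class of $[0,\lambda]$ is given by the rule above in each of the following cases.*

*(i) The number $\lambda$ is real.*

*(ii) The function $A$ avoids $(-\infty,0]$ on $[0,\lambda]$, and $u=B/A^{3/2}$, defined with the principal branch, satisfies*
$$u(s\lambda)/u(\lambda)\notin(-\infty,-1]\qquad(0\le s\le1).$$

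*Proof.* The vanishing cycle is the double cover of an arc. This arc is obtained by joining the two roots that are about to collide and transporting back to $\Sigma$.

(i) Before the endpoint we have $\Delta>0$, so the cubic has one real root and a nonreal conjugate pair. The pair collides at $r$, and the real root tends to $-2r$.

Transport the short vertical segment between the pair back by an isotopy commuting with conjugation. We obtain a symmetric arc from $-i\sqrt\epsilon$ to $i\sqrt\epsilon$ that crosses the real axis once. It passes to the left of the real root $0$ if $r<0$, and to the right if $r>0$. This determines it up to isotopy.

The anticlockwise half-twist about $[0,i\sqrt\epsilon]$ carries $[-i\sqrt\epsilon,0]$ to the right-hand arc, and its inverse carries it to the left-hand arc. The half-twist lifts to $\tau_b$. So the right-hand arc has class $\tau_b(a)=a-b$, and the left-hand arc has class $\tau_b^{-1}(a)=a+b$.

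(ii) Substitute $x=A^{1/2}\xi$ and $y=A^{3/4}\eta$. Near $[0,\lambda]$, this exhibits our family as the pullback by $u$ of
$$\eta^2=\xi^3+\xi+u.$$
This model has two critical values, $\pm iu_0$, where $u_0=2/\sqrt{27}$.

For $u=it$, the roots of the cubic are $\xi=iv$ with $v^3-v=t$. As $t$ increases from $0$ to $u_0$, the three values of $v$ stay real and the lower two collide. So the straight path to $iu_0$ has class $a$. Likewise, the straight path to $-iu_0$ has class $b$.

By hypothesis, the path $s\mapsto u(s\lambda)$ lies in the slit plane $\mathbb C\setminus u(\lambda)\cdot(-\infty,-1]$. This domain is simply connected and contains just one critical value, whose monodromy fixes its own vanishing class. Our path therefore gives the same class as the straight path to $u(\lambda)$.

Finally, $r=-\frac32u(\lambda)A(\lambda)^{1/2}$ and $\operatorname{Re}A(\lambda)^{1/2}>0$. Hence $\operatorname{Im}r<0$ if $u(\lambda)=iu_0$, and $\operatorname{Im}r>0$ if $u(\lambda)=-iu_0$. ∎

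## 3. Proof of part (1)

All limits are taken as $\epsilon\to0^+$. Expanding gives
$$\Delta|_{\epsilon=0}=256\,\lambda^{11-d}(\nu-\lambda),\qquad \nu=432,\ 64,\ 27\quad\text{for } d=1,2,3.$$
The terms of $\Delta$ involving $\epsilon$ have degree at most $8$ in $\lambda$. So $\deg\Delta=12-d=\ell+3$.

There is one simple zero $\lambda_0$ near $\nu$, and it is real by conjugation symmetry. In the three cases $B(\nu)$ equals $-32\nu^5$, $-\frac{16}{27}\nu^5$ and $-2\nu^4$. Thus $r<0$ at $\lambda_0$, by (2.1).

We now find the other $11-d$ zeros. None of them will be positive, so Lemma (i) gives the class $a+b$ for $\lambda_0$.

### Degrees 1 and 3

Let $\kappa\lambda^m$ be the lowest term of $B$, so that $2m=11-d$. Put $\lambda=\epsilon^{3/(2m)}t$. Locally uniformly in $t$,
$$\epsilon^{-1}A\to1,\qquad \epsilon^{-3/2}B\to\kappa t^m,\qquad \epsilon^{-3}\Delta\to4+27\kappa^2t^{2m}.$$
Hurwitz's theorem gives simple zeros $\lambda_1,\dots,\lambda_{2m}$ with $\arg\lambda_j\to-(2j-1)\pi/(2m)$.

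Uniformly for $0\le s\le1$ we have $A(s\lambda_j)/\epsilon\to1$ and $u(s\lambda_j)/u(\lambda_j)\to s^m$. So Lemma (ii) applies. By (2.1), $\operatorname{Im}r$ has the sign of $(-1)^{j-1}\kappa$ at $\lambda_j$. The classes therefore alternate. They start with $a$ for $d=1$, where $\kappa=-64$, and with $b$ for $d=3$, where $\kappa=16$.

### Degree 2

Here the zeros form three clusters of three. For each root $\mu$ of $16\mu^3=-1$, put
$$\lambda=\epsilon^{1/3}\mu\,(1-\epsilon^{1/9}t)^{1/3},\qquad\text{so that}\qquad \epsilon+16\lambda^3=\epsilon^{10/9}t.$$
Locally uniformly in $t$,
$$\epsilon^{-10/9}A\to t,\qquad \epsilon^{-5/3}B\to\mu^2/3,\qquad \epsilon^{-10/3}\Delta\to4t^3+3\mu^4.$$
Each $\mu$ therefore contributes three simple zeros. Since
$$\arg(\lambda/\mu)=-\tfrac13\epsilon^{1/9}(\operatorname{Im}t+o(1)),$$
their clockwise order is that of increasing $\operatorname{Im}t$, that is, of increasing $\sin\arg A$.

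By (2.1), in the limit $3\arg r\equiv2\arg\mu$ and $\arg A\equiv180^\circ+2\arg r$. This gives the following limiting angles, in degrees, with the zeros listed clockwise.

| $\arg\mu$ | $\arg r$ | $\arg A$ | classes given by the rule |
|---|---|---|---|
| $-60$ | $-160,\ 80,\ -40$ | $-140,\ -20,\ 100$ | $a,\ b,\ a$ |
| $180$ | $-120,\ 0,\ 120$ | $-60,\ 180,\ 60$ | $a,\ a-b,\ b$ |
| $60$ | $40,\ -80,\ 160$ | $-100,\ 20,\ 140$ | $b,\ a,\ b$ |

In each row $\sin\arg A$ strictly increases, so the zeros have distinct arguments. The last column is the required list. It remains to check that the lemma applies.

The middle zero of the middle row is real by conjugation symmetry, so it falls under case (i).

Let $\lambda$ be any of the other eight zeros, and put $\phi=\arg A(\lambda)$. Then $|\phi|\le140^\circ+o(1)$. Uniformly for $0\le s\le1$,
$$A(s\lambda)=\bigl[(1-s^3)\epsilon+s^3A(\lambda)\bigr]+O(\epsilon^{4/3}).$$
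The bracket is a convex combination of $\epsilon$ and $A(\lambda)$. Projecting onto their angle bisector shows that its modulus is at least $|A(\lambda)|\cos(\phi/2)$, which has order $\epsilon^{10/9}$. So $A(s\lambda)$ is $1+o(1)$ times the bracket. In particular, it avoids $(-\infty,0]$.

We have $u(0)=0$. For $s>0$, write the bracket as $s^3A(\lambda)z$, where $z$ lies on the ray $1+e^{-i\phi}[0,\infty)$. Since $B(s\lambda)=(1+o(1))s^5B(\lambda)$, we get, uniformly in $s$,
$$u(s\lambda)/u(\lambda)=(1+o(1))\,s^{1/2}z^{-3/2},$$
with the principal branch.

If this number lay in $(-\infty,-1]$, then $z$ would be within $o(1)$ of one of the two segments $[0,e^{\pm2\pi i/3}]$. These segments lie in the equilateral triangle with vertices $1,e^{\pm2\pi i/3}$ and stay away from the vertex $1$. It would follow that
$$|\phi|=|\arg(z-1)|\ge150^\circ-o(1),$$
a contradiction. So case (ii) applies, and part (1) is proved. ∎

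## 4. Proof of parts (2) and (3)

The identity
$$\chi(e,f)-\chi(f,e)=\langle\partial e,\partial f\rangle$$
holds on the thimble basis, hence everywhere. So in every exceptional basis, the Gram entries above the diagonal are the pairings of the boundary classes.

For the list $(*)$, the first three classes pair to $3$ in order. Their pairings with $-b$ are $1,2,1$, and $\langle b,b\rangle=0$. This is the Gram matrix of $\sigma$. It therefore suffices to follow boundary classes, on which a left mutation acts by
$$L(p,q)=(q-\langle p,q\rangle p,\ p).$$
Changing the sign of an input changes only signs of outputs, so we work up to sign.

### The three-cycle

Write $\bullet$ for the class $-b$, and write the integer $k$ for the class $a+(1-k)b$. One may think of a point and a line bundle of degree $k$ on an elliptic curve. We have $\langle j,k\rangle=k-j$ and $\langle k,\bullet\rangle=1$. Hence
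$$(k,\,k+1)\ \xrightarrow{\ L\ }\ (\bullet,\,k)\ \xrightarrow{\ L\ }\ (k+1,\,\bullet)\ \xrightarrow{\ L\ }\ (k,\,k+1).\tag{4.1}$$
The mutation $R$ runs this cycle backwards, and both mutations fix a pair of equal symbols. The middle arrow says that **a number moving left across a dot increases by one**.

None of our words touches position $0$, which holds $a+b$. The remaining positions form the strings
$$S_3={\bullet}1{\bullet}1{\bullet}1{\bullet}1,\qquad S_2=1{\bullet}1\ \,12{\bullet}\ \,{\bullet}1{\bullet},\qquad S_1=1{\bullet}1\ \,{\bullet}1{\bullet}\ \,1{\bullet}1\ \,{\bullet}.$$
The last letter applied in every word is $L_1$. It takes the pair $(3,6)=(a-2b,\,a-5b)$ to $(-2a+b,\,a-2b)$. So we must show that the earlier letters produce the string $3\,6\,{\bullet}^{\ell}$. Every step below follows from (4.1).

### The words $\beta_d$

The factor $(L_4L_5L_6L_7)(L_3L_4L_5)(L_2L_3)L_1$ moves the four numbers in $S_3$ left across one, two, three and four dots. Thus
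$$S_3\longrightarrow 2\,3\,4\,5\,{\bullet}^4\xrightarrow{L_1L_3L_1}3\,{\bullet}{\bullet}\,4\,{\bullet}^4\xrightarrow{L_2L_3}3\,6\,{\bullet}^6.$$
This settles $d=3$.

A run of right mutations carries one entry to the right and leaves the entries it crosses unchanged. We record the successive values of the moving entry under the arrow:
$$S_2\xrightarrow{L_4}1{\bullet}1{\bullet}1{\bullet}{\bullet}1{\bullet}\xrightarrow[\bullet,2,1]{R_8R_7}1{\bullet}1{\bullet}1{\bullet}1{\bullet}1\xrightarrow[1,0,\bullet,\bullet,2,1,1,0,\bullet]{R_8\cdots R_1}S_3\,{\bullet},$$
$$S_1\xrightarrow{L_6}1{\bullet}1{\bullet}12{\bullet}{\bullet}1{\bullet}\xrightarrow[\bullet,2,2,1,0,\bullet,\bullet]{R_9\cdots R_4}S_2\,{\bullet}.$$
In each case the remaining letters do not touch the final dot. This proves (2).

### The words $\alpha_d$

The word $L_1R_2L_3$ acts by
$${\bullet}1{\bullet}1\to{\bullet}12{\bullet}\to{\bullet}2{\bullet}{\bullet}\to3{\bullet}{\bullet}{\bullet}.$$
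Doing this to both halves of $S_3$ gives $3\,{\bullet}^3\,3\,{\bullet}^3$, which $L_2L_3L_4$ takes to $3\,6\,{\bullet}^6$.

On blocks of three symbols we have
$$1{\bullet}1\xrightarrow{R_1}{\bullet}01\xrightarrow{R_2}{\bullet}1{\bullet},\qquad {\bullet}1{\bullet}\xrightarrow{R_1}12{\bullet}\xrightarrow{R_2}1{\bullet}1.$$
Applying these to the displayed blocks of $S_2$ and $S_1$ gives
$$R_5R_2R_1(S_2)=S_3\,{\bullet},\qquad R_8R_7R_4(S_1)=S_2\,{\bullet}.$$
This proves (3) and completes the proof of the theorem. ∎

## 5. The categorical consequences

Let $W_\ell\colon M_\ell\to\mathbb C$ be the genus-one Lefschetz fibration of [AKO]. We use the following published facts.

- **(F1)** In a suitable basis $a',b'$, the vanishing classes of $W_\ell$ are $-2a'-b'$, $-a'+b'$, $a'+2b'$, followed by $\ell$ copies of $a'+b'$. The first three are those of the mirror of $\mathbb P^2$, whose monodromy at infinity is unipotent [AKO, §3, Lemma 3.1].
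- **(F2)** For every $X$ as in §1, some complexified symplectic form on $M_\ell$ gives $D^b\mathrm{Lag}_{\rm vc}(W_\ell)\simeq D^b\mathrm{Coh}(X)$ [AKO, Theorem 1.4].
- **(F3)** A Lefschetz fibration over a disc is determined up to diffeomorphism by its oriented fibre and the ordered isotopy classes of its vanishing cycles [GS, §8.2].
- **(F4)** On a torus with at most one puncture, a nonseparating simple closed curve is determined up to isotopy by its homology class [FM, §§1.2, 2.2].
- **(F5)** For an exact fibration, the directed category $\mathrm{Lag}_{\rm vc}$ is computed in the reference fibre. It is invariant, up to quasi-isomorphism, under Hamiltonian isotopies of the individual vanishing cycles. Hurwitz moves of the paths induce mutations in its derived category [Se1, Se2].

**Corollary** ([GR, Proposition 3.6 and Theorem 1.5]).

*(a) The fibrations $w$ and $W_\ell$ are diffeomorphic. Consequently $D^b\mathrm{Lag}_{\rm vc}(w)\simeq D^b\mathrm{Coh}(X)$ for a suitable complexified symplectic form on $Y$.*

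*(b) As in [GR, §5], make each fibration symplectic using a form whose class is Poincaré dual to a section, with parallel transport trivial near that section. Remove the sections. The resulting exact fibrations have equivalent categories $D^b\mathrm{Lag}_{\rm vc}$. The equivalence takes the collection in (1), mutated by $\beta_d$ or $\alpha_d$, to the collection of [AKO].*

*Proof.* Putting $a=-a'$ and $b=-a'-b'$ turns the list in (F1) into $(*)$. This identification respects orientations. Indeed, the product of the first three twists has trace $2-27-27\langle a,b\rangle$, so unipotence forces $\langle a,b\rangle=-1$.

By the Picard–Lefschetz formula, our mutations are realised by Hurwitz moves. After these moves, the vanishing cycles $V_i$ of $w$ and $V_i'$ of $W_\ell$ have the same classes $(*)$.

(a) Facts (F3) and (F4) give the diffeomorphism over large discs, and it extends radially. Pull back the form in (F2).

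(b) We follow the outline of [GR, §5], working only in the fibre. Both closed reference fibres have area $1$. By Moser's theorem we can identify them by an area-preserving map that matches $a$, $b$ and the punctures. Call the punctured fibre $K$.

Let $\theta,\theta'$ be the restrictions to $K$ of primitives of the two symplectic forms. The thimbles are Lagrangian and avoid the sections, so $\int_{V_i}\theta=\int_{V_i'}\theta'=0$.

Since $K$ has one puncture, every class $c\in H^1(K;\mathbb R)$ has a compactly supported closed representative, which we choose linearly in $c$. Let $\psi_c$ be the time-one flow of the dual symplectic vector field. Cartan's formula gives
$$[\psi_c^*\theta-\theta]=[\psi_c^*\theta'-\theta']=c.$$
After composing our identification with $\psi_{[\theta-\theta']}$, we may assume that $\theta-\theta'$ is exact.

By (F4), there is an isotopy $C_t$ from $V_i$ to $V_i'$ in $K$. Put $f(t)=\int_{C_t}\theta$, so that $f(0)=f(1)=0$, and choose $c$ with $c([V_i])=1$. The curves $\psi_{-f(t)c}(C_t)$ are all exact, so they form a Hamiltonian isotopy from $V_i$ to $V_i'$.

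The auxiliary structures also match. Each curve carries the spin structure that bounds a disc. The line field used for gradings is determined up to homotopy, because it has winding number zero along curves spanning $H_1(K)$. Choose matching gradings on the curves and apply (F5). ∎

**Remark.** By (1), the discriminant of $\Delta$ with respect to $\lambda$ is a nonzero polynomial in $\epsilon$. So the $\ell+3$ critical values stay distinct for all small complex $\epsilon\ne0$, and they stay nonzero because $\Delta(0)=4\epsilon^3$. Transporting the vanishing paths from positive $\epsilon$ extends (2), (3) and the corollary to all such $\epsilon$.
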